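# The Phase Diagram of the Marcu–Fredenhagen Ratio in the Potts Lattice Higgs Model with Many States

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Marcu–Fredenhagen ratio of a lattice Higgs model is conjectured to tend to zero in the free phase and to stay positive elsewhere. We prove this for the $q$-state Potts lattice Higgs model on $\mathbb Z^d$, with $d\ge3$ and $q$ large, at every pair of couplings outside a compact set of measure zero. We also locate the free phase up to an error that vanishes as $q\to\infty$.

## 1. Introduction

Once a gauge field is coupled to matter, Wilson loops obey a perimeter law at all couplings, so they cannot separate the phases described by Fradkin and Shenker [FS79]. Fredenhagen and Marcu [FM83] proposed comparing a loop with its two halves instead. The resulting ratio should vanish for large loops exactly in the phase with free charges.

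The closest earlier result is Theorem 10 of Eldridge, Forsström and Schweinhart [EFS26], on the Potts lattice Higgs model with $q$ prime. It states that the ratio tends to zero if the plaquette coupling $\beta_2$ is large and the edge coupling $\beta_1$ is small, and that it stays positive if $\beta_2$ is small or $\beta_1$ is large. Regions of the same kind were treated in [For24] for $q=2$, and in [Bar90, For26] for $U(1)$. These results leave out the middle of the diagram, where the phases meet. The conjectured behavior there is drawn in [EFS26, Figure 3].

We prove this conjecture for large $q$, apart from a compact null set of parameters. The proof covers both sides of the entire boundary of the free phase, as well as the boundary itself.

### 1.1. Definitions and Notation

Throughout, $d\ge3$, $\beta_2,\beta_1\in(0,\infty)$, and $q\ge2$ is an integer, not necessarily prime. Chains and cochains have coefficients in $\mathbb Z_q$, and chains have finite support. We write $|\gamma|$ for the size of the support of $\gamma$, and $\Lambda_N=[-N,N]^d$. The constants $C,c>0$ depend only on $d$ and may change from line to line.

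**Definition 1 (The model and the ratio).** The *Potts lattice Higgs model* on $\Lambda_N$ gives a $1$-cochain $f$ a probability proportional to
$$\exp\Big(\beta_2\sum_\sigma \mathbf 1[\delta f(\sigma)=0]+\beta_1\sum_e\mathbf 1[f(e)=0]\Big),$$
where $\sigma$ and $e$ range over the plaquettes and edges of $\Lambda_N$. For a $1$-chain $\gamma$, let $w_N(\gamma)$ be the expectation of $e^{2\pi i f(\gamma)/q}$, and let $w(\gamma)=\lim_N w_N(\gamma)$. For even $n\ge 2$, let $\gamma_n=\partial([0,n]^2\times\{0\}^{d-2})$, with upper and lower halves $\gamma_n'$ and $\gamma_n''$. The *Marcu–Fredenhagen ratio* is
$$R_n=\frac{w(\gamma_n')\,w(\gamma_n'')}{w(\gamma_n)}.$$

We define the free phase through the coupled plaquette percolation (CPP) of [EFS26]. For a set $P_2$ of plaquettes and a set $P_1$ of edges of $\Lambda_N$, let $Z^1(P_2,P_1)$ be the group of cochains with $f=0$ on $P_1$ and $\delta f=0$ on $P_2$. The CPP is the measure
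$$\rho_N(P_2,P_1)\propto(e^{\beta_2}-1)^{|P_2|}(e^{\beta_1}-1)^{|P_1|}\,|Z^1(P_2,P_1)|,$$
and $\rho$ is its limit as $N\to\infty$.

**Definition 2 (Free phase).** Let $e$ be an edge of a plaquette $\sigma$, and put $\varphi(\beta_2,\beta_1)=\rho(\sigma\in P_2,\ e\notin P_1)$. The *free phase* is $\mathcal F=\{\varphi>1/2\}$.

Thus $\mathcal F$ is the region where the gauge field is ordered and the matter field is not.

### 1.2. Main Results

**Theorem 3.** *Let $d\ge3$ and $q\ge q_0(d)$. There is a compact set*
$$\mathcal N\subset\{1/C\le\beta_2\le C,\ |\beta_1-\log q|\le C\}$$
*of Lebesgue measure zero such that the following hold.*

1. *If $(\beta_2,\beta_1)\in\mathcal F$, then $R_n\le q^{-cn}$ for all $n$.*
2. *If $(\beta_2,\beta_1)\notin\mathcal F\cup\mathcal N$, then $\inf_nR_n>0$.*

The next theorem shows that the local observable $\varphi$ jumps at the boundary of $\mathcal F$, and it locates this boundary.

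**Theorem 4.** *Let $d\ge3$ and $q\ge q_0(d)$. Then $\varphi\ge1-q^{-c}$ on $\mathcal F$, and $\varphi\le q^{-c}$ elsewhere. Moreover, $\mathcal F(q^{-c})\subset\mathcal F\subset\mathcal F(-q^{-c})$, where*
$$\mathcal F(s)=\Big\{\beta_2\ge\tfrac2d\log q+s,\quad \beta_1\le\tfrac1d\log q-s\Big\}.$$

Theorem 3 falls short of the full conjecture in two ways: $q$ must be large, and positivity is not claimed on $\mathcal N$. We do not know whether an exceptional set is necessary, but we expect that it is when $d=3$. The transition line between the Higgs and confinement phases should end at a critical point, where a Wilson line acts as a magnetic line defect. The physics of such defects (see [LLM25]) suggests that $R_n$ decays polynomially at that point.

The main step of the proof is a criterion for positivity of the ratio. Suppose that inserting a Wilson line alters a number of cells at most proportional to its length. We show that the line can then be cut at most heights at bounded cost, and that three such cuts produce a cut at the midpoint. This needs only a crude bound on the effect of conditioning on the line, which is available even where phases coexist.

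To identify the phases we use the chessboard method of Kotecký and Shlosman [KS82], applied to a graphical representation as in [BCK00]. Nonrigorous studies of the bulk phase diagram include [Kog80, Bai88]. Our couplings are forms of disagreement percolation [BM94], which was applied to this ratio in [For26]; a related switching argument appears in [EFS26]. In the bounded region where chessboard estimates give nothing, we use the OSSS inequality [OSSS05, DRT19].

Section 2 collects properties of the CPP, and Section 3 proves the cutting criterion. Section 4 proves Theorem 4, Section 5 treats the remaining bounded region, and Section 6 proves Theorem 3.

## 2. Properties of the CPP

### 2.1. Active Cells and Monotonicity

From now on, a *cell* is an edge or a plaquette. An edge and a plaquette are *neighbors* if they are incident, and $B_r(v)$ is the ball of radius $r$ about $v$ in the resulting graph. We write $\omega_v=1$, and call $v$ *open*, if $v\in P_2\cup P_1$.

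A cell is *active* if it is an open plaquette or a closed edge. Let $S$ and $A$ be the sets of active plaquettes and active edges, and put
$$x=e^{\beta_2}-1,\qquad y=\frac q{e^{\beta_1}-1}.$$
Let $I(S,A)$ be the size of the image of $\partial:\mathbb Z_q^S\to\mathbb Z_q^A$. This is also the size of the image of the transpose $\delta:\mathbb Z_q^A\to\mathbb Z_q^S$. For a finite set $\Lambda$ of cells, define
$$\rho_\Lambda(\omega)\propto x^{|S|}y^{|A|}/I(S,A),\qquad\omega\in\{0,1\}^\Lambda.\tag{1}$$
Since $|Z^1(P_2,P_1)|=q^{|A|}/I(S,A)$, we have $\rho_N=\rho_{\Lambda_N}$.

Activating a cell multiplies $I$ by a factor in $[1,q]$, and $I$ is multiplicative over the connected components of active cells. This gives a *Markov property*: conditionally on a configuration outside $U$ in which all neighbors of $U$ are inactive, the law on $U$ is $\rho_U$.

As in [EFS26, Theorem 11], these measures satisfy the FKG lattice condition. Primality is not needed, because
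$$Z^1(\omega\vee\omega')=Z^1(\omega)\cap Z^1(\omega'),\qquad Z^1(\omega\wedge\omega')\supset Z^1(\omega)+Z^1(\omega').$$
Let $\rho^+_\Lambda$ and $\rho_\Lambda^-$ be the laws on $\Lambda$ obtained by conditioning all other cells of a large box to be open or closed, respectively. Every other boundary condition lies stochastically between these two, and $\rho_N=\rho^-_{\Lambda_N}$.

A *diagonal* is a curve of parameters $t\mapsto(xe^t,ye^{-t})$. Moving along it tilts (1) by $\exp(t\sum_v\omega_v)$. The usual monotonicity arguments [Gri06, Section 4.3] show that $\rho_\Lambda^-$ increases to $\rho$ as $\Lambda$ grows. They also show that $\rho$ is invariant under lattice symmetries, ergodic, and left-continuous along diagonals.

The influence of the boundary is measured by the nonincreasing sequence
$$\theta_r=\max_v\big(\rho^+_{B_r(v)}(\omega_v)-\rho^-_{B_r(v)}(\omega_v)\big).$$
When $\theta_r\to0$, all boundary conditions, including periodic ones, have the limit $\rho$.

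**Lemma 5.** *On every diagonal, $\theta_r\to0$ for almost every $t$.*

*Proof.* Let $Z^\pm$ be the partition functions of $\rho^\pm_{\Lambda_N}$, omitting the factors $x$ and $y$ of the frozen cells. Then $|\log(Z^+/Z^-)|\le CN^{d-1}\log q$ for all $t$, while
$$\frac{d}{dt}\log\frac{Z^+}{Z^-}=\sum_{v\in\Lambda_N}\big(\rho^+_{\Lambda_N}(\omega_v)-\rho^-_{\Lambda_N}(\omega_v)\big)\ge N^d\lim_r\theta_r .$$
Integrate over $t$ and let $N\to\infty$. ∎

Call a plaquette *tight* if it is active and has an active edge.

**Lemma 6.** *Let $V$ be a nonempty increasing event, and let $\Lambda$ contain $\sigma$ and its edges. Under $\rho_\Lambda(\cdot\mid V)$, given all cells other than the edges of $\sigma$, the probability that $\sigma$ is tight is at most $(1+y)^4/q$.*

*Proof.* Suppose that $\sigma$ is tight with $j$ active edges, and open these edges. This preserves $V$. The old image of $\delta$ projects onto the $\sigma$-coordinate, and the new image lies in the kernel of that projection. Hence $I$ drops by a factor of at least $q$, and the old weight is at most $y^j/q$ times the new one. Sum over the possible sets of active edges. ∎

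### 2.2. Wilson Lines

Let $V_\gamma$ be the increasing event that some $2$-chain $\tau$ supported on $S$ satisfies $\partial\tau=\gamma$ on $A$. For $\Lambda\supset\operatorname{supp}\gamma$, define a measure on pairs by
$$\kappa_\Lambda^\gamma(\omega,\tau)\propto(x/q)^{|S|}y^{|A|}\,\mathbf 1[\operatorname{supp}\tau\subset S,\ \partial\tau=\gamma\text{ on }A].\tag{2}$$
On $V_\gamma$ there are $q^{|S|}/I(S,A)$ admissible chains, so the marginal of $\omega$ is $\rho_\Lambda(\cdot\mid V_\gamma)$. In $\Lambda_N$, summing over $\omega$ instead gives the weight
$$z_\gamma(\tau)=\prod_\sigma\Big(\frac xq+\mathbf 1[\tau(\sigma)=0]\Big)\prod_e\big(1+y\,\mathbf 1[\partial\tau(e)=\gamma(e)]\big).\tag{3}$$
For prime $q$, the identity in the next lemma is [EFS26, Theorem 7].

**Lemma 7.** *We have $w_N(\gamma)=\sum_\tau z_\gamma(\tau)/\sum_\tau z_0(\tau)=\rho_N(V_\gamma)$. Moreover,*
$$w(\gamma)=\rho(V_\gamma)\ge(1+y)^{-|\gamma|},\qquad w(\gamma+\gamma')\ge w(\gamma)w(\gamma').$$

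*Proof.* For the first equality, insert
$$1+x\mathbf 1[\delta f(\sigma)=0]=\sum_{a\in\mathbb Z_q}\Big(\frac xq+\mathbf 1[a=0]\Big)e^{-2\pi i a\,\delta f(\sigma)/q}$$
into the definition of $w_N$ and sum over $f$. The second equality follows from (2).

Let $V^m_\gamma$ be the increasing local event that $V_\gamma$ has a witness in $\Lambda_m$. For $m\le N$ we have $\rho_N(V^m_\gamma)\le w_N(\gamma)\le\rho(V_\gamma^N)$, so $w(\gamma)=\rho(V_\gamma)$. The lower bound follows from (3). The last inequality follows from FKG and the inclusion $V_\gamma\cap V_{\gamma'}\subset V_{\gamma+\gamma'}$. ∎

## 3. Cutting Wilson Lines

### 3.1. From Typical Heights to the Midpoint

Call the second coordinate the *height*. For $k\in\mathbb Z$, let $\gamma^{\le k}$ be the restriction of $\gamma$ to the edges contained in $\{\text{height}\le k\}$, and let $\gamma^{>k}=\gamma-\gamma^{\le k}$.

**Definition 8.** The parameters are *screening* if for every $\eta>0$ there is $M<\infty$ such that every $1$-chain $\gamma$ satisfies
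$$w(\gamma)\le M\,w(\gamma^{\le k})\,w(\gamma^{>k})\tag{4}$$
for all but at most $\eta|\gamma|$ integers $k$.

**Lemma 9.** *If the parameters are screening, then $\inf_nR_n>0$.*

*Proof.* Take $\eta=1/21$, $\gamma=\gamma_n$ and $h=n/2$, and write $\gamma[i,j]=\gamma^{\le j}-\gamma^{\le i}$. Among the $n^2/4$ pairs with $0\le i<h\le j<n$, we seek one such that (4) holds for $\gamma$ at height $i$, for $\gamma^{>i}$ at height $j$, and for $\gamma[i,j]$ at height $h$.

Each of the first two requirements excludes at most $4\eta nh$ pairs. For fixed $\ell=j-i$, the chains $\gamma[i,j]$ are vertical translates of a single chain with $2\ell$ edges. By translation invariance, the third requirement therefore excludes at most $\sum_{\ell<n}2\eta\ell\le\eta n^2$ pairs. Since $5\eta n^2<n^2/4$, a suitable pair exists. For this pair, Lemma 7 gives
$$w(\gamma)\le M^3\,w(\gamma^{\le i})\,w(\gamma[i,h])\,w(\gamma[h,j])\,w(\gamma^{>j})\le M^3\,w(\gamma_n'')\,w(\gamma_n').\qquad∎$$

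### 3.2. Explorations

Given measures $\nu^+,\nu^-$ on $\{0,1\}^\Lambda$ and a set of cells called *seeds*, we sample $\omega^\pm\sim\nu^\pm$ one cell at a time. To *reveal* a cell is to sample its state in each configuration from the conditional law given the states already sampled in that configuration.

First reveal the seeds. Then, for as long as possible, reveal the first unrevealed cell, in a fixed order, that has a revealed neighbor active in at least one configuration. Let $D$ be the set revealed when this stops. The remaining cells are sampled afterwards.

In the *independent* exploration, the two configurations use independent randomness. In the *monotone* exploration, they use the same uniform variable at each step. If $\nu^-$ satisfies the lattice condition and $d\nu^+/d\nu^-$ is increasing, the monotone exploration gives $\omega^+\ge\omega^-$.

Let $\Sigma_k$ be the set of plaquettes that extend from height $k$ to height $k+1$. Let $D_k$ be the number of plaquettes of $D\cap\Sigma_k$ that are active in at least one configuration.

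**Lemma 10.** *Run either exploration with $\nu^+=\rho_N(\cdot\mid V_\gamma)$, $\nu^-=\rho_N$ and seeds $\operatorname{supp}\gamma$. If $\mathbb P(D_k\le m)\ge1/2$, then*
$$w_N(\gamma)\le64(1+y)^{8m}\,w_N(\gamma^{\le k})\,w_N(\gamma^{>k}).$$

*Proof.* No active cell of $D$ has a neighbor in $\Lambda_N\setminus D$. Given the revealed states, each of $\kappa_{\Lambda_N}^\gamma$ and $\kappa_{\Lambda_N}^0$ therefore factors into a measure on $D$ and the common factor $\kappa^0_{\Lambda_N\setminus D}$. So we can couple chains $\tau^+$ and $\tau^-$, with weights $z_\gamma$ and $z_0$, that agree off $D$. Their restrictions $\xi^\pm$ to $\Sigma_k$ differ on at most $D_k$ plaquettes.

Let $z_\gamma(\xi)$ be the sum of (3) over the chains with restriction $\xi$, and let $\psi(\xi)\propto z_\gamma(\xi)/z_0(\xi)$ be the density of the law of $\xi^+$ with respect to that of $\xi^-$. Changing $\xi$ on one plaquette changes $\psi$ by a factor of at most $(1+y)^8$. Indeed, the plaquette factor cancels, and four edge factors change in each of the numerator and denominator. Markov's inequality gives $\mathbb P(\psi(\xi^-)>4)\le1/4$, so
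$$\mathbb P\big(\psi(\xi^+)\le4(1+y)^{8m}\big)\ge\tfrac14,\qquad\text{and hence}\qquad\mathbb E\,\psi(\xi^+)^{-1/2}\ge\tfrac18(1+y)^{-4m}.$$

For fixed $\xi$, the sums over the plaquettes below and above $\Sigma_k$ factor. The first depends on $\gamma$ only through $\gamma^{\le k}$, and the second only through $\gamma^{>k}$. Thus
$$z_{\gamma^{\le k}}(\xi)\,z_{\gamma^{>k}}(\xi)=z_\gamma(\xi)\,z_0(\xi).$$
By Lemma 7 and the Cauchy–Schwarz inequality,
$$\frac{w_N(\gamma^{\le k})\,w_N(\gamma^{>k})}{w_N(\gamma)}\ge\frac{\big(\sum_\xi\sqrt{z_\gamma(\xi)z_0(\xi)}\big)^2}{\sum_\xi z_\gamma(\xi)\sum_\xi z_0(\xi)}=\big(\mathbb E\,\psi(\xi^+)^{-1/2}\big)^2.\qquad∎$$

### 3.3. Screening from a Peierls Estimate

A *cube* is a closed $d$-dimensional unit cube of the lattice. Two cubes are *adjacent* if they share a $(d-1)$-face, and *$*$-adjacent* if they intersect. A random set $\mathcal B$ of cubes is *$\varepsilon$-sparse* if $\mathbb P(X\subset\mathcal B)\le\varepsilon^{|X|}$ for every finite $X$.

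When $\varepsilon$ is small in terms of $d$, the Peierls argument and the connectivity of boundaries [DP96, Tim13] give the following standard facts, almost surely.

- The complement of $\mathcal B$ has exactly one infinite component, the *sea*.
- The $*$-components of the complement of the sea, the *islands*, are finite.
- The cubes of an island that are adjacent to the sea form its *coast*. The coast is a $*$-connected subset of $\mathcal B$ with the same bounding box as the island.

At most $C^j$ $*$-connected sets of $j$ cubes have a given cube in their bounding box. Hence, with diameters taken in the $\ell^\infty$ norm,
$$\mathbb P(\text{a given cube lies in an island of diameter}\ge j)\le(C\varepsilon)^j,\qquad j\ge1.\tag{5}$$

**Proposition 11.** *There is $\varepsilon_0(d)>0$ with the following property. Let $\mathcal B(\omega)$ be $\varepsilon_0$-sparse under $\rho$. Suppose that almost surely the sea contains no active plaquette, or that almost surely it contains no active edge. Then the parameters are screening.*

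*Proof.* Let $\omega^+,\omega^-$ be independent samples of $\rho$. The set $\mathcal B(\omega^+)\cup\mathcal B(\omega^-)$ is $2\varepsilon_0$-sparse, and its sea lies in both individual seas. Let $X$ be the set of cubes containing an edge of $\gamma$. Let $\mathcal U$ be the union of the islands of $\mathcal B(\omega^+)\cup\mathcal B(\omega^-)$ that contain a cube of $X$, and let $\Gamma$ be the union of their coasts.

Assign to each of these islands one of its cubes in $X$, and sum over the possible disjoint coasts. This gives
$$\mathbb E\,e^{|\Gamma|}\le\Big(1+\sum_{j\ge1}(C\varepsilon_0)^j\Big)^{|X|}\le2^{|X|}.$$
By Jensen's inequality and Lemma 7,
$$\mathbb E\big[\,|\Gamma|\ \big|\ \omega^+\in V_\gamma\big]\le\log\big(2^{|X|}(1+y)^{|\gamma|}\big)\le K_1|\gamma|,\tag{6}$$
where $K_1$ does not depend on $\gamma$.

Define $D$ from $(\omega^+,\omega^-)$ as above, with seeds $\operatorname{supp}\gamma$. A plaquette counted by $D_k$ is joined to a seed by a path of cells, each active in at least one configuration. By hypothesis, no cube containing a plaquette of this path is in the sea. All these cubes therefore lie in $\mathcal U$. In particular $D$ is finite, and $D_k\le C|\mathcal U_k|$, where the subscript selects the cubes between heights $k$ and $k+1$.

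From a cube of $\mathcal U_k$, move in the first coordinate direction until the last cube before the sea. Do the same in the third direction. This yields two cubes of $\Gamma_k$, which determine the starting cube. Hence $D_k\le C|\Gamma_k|^2$. By (6) and Markov's inequality, for all but $\eta|\gamma|$ values of $k$,
$$\mathbb P\big(D_k\le m\mid\omega^+\in V_\gamma\big)\ge\tfrac23,\qquad m=C(3K_1/\eta)^2.$$

The event $\{\omega^+\in V_\gamma,\ |D|<\infty,\ D_k\le m\}$ is a countable union of cylinder events, and $\rho_N(V_\gamma)\to\rho(V_\gamma)$. So for each such $k$, the independent exploration satisfies the hypothesis of Lemma 10 for all large $N$. Let $N\to\infty$. ∎

**Corollary 12.** *For every $q\ge2$, the parameters are screening if $\min(x,y)<c$.*

*Proof.* Given all other cells, a plaquette is active with probability at most $x$. Any set $X$ of cubes contains at least $2^{-d}|X|$ disjoint ones. Thus the cubes containing an active plaquette form a $(Cx)^{2^{-d}}$-sparse set, and Proposition 11 applies for small $x$. The argument for edges and $y$ is the same. ∎

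Together with Lemma 9, this recovers the two positivity statements of [EFS26, Theorem 10], for all integers $q\ge2$.

## 4. The Three Phases

We say that a cube has

- type $\mathsf C$ (confinement) if its active cells are exactly its edges;
- type $\mathsf H$ (Higgs) if its active cells are exactly its plaquettes;
- type $\mathsf F$ (free) if all its cells are active.

Any other cube is *bad*. The weights per site of the three corresponding configurations are
$$\zeta_{\mathsf C}=y^d,\qquad\zeta_{\mathsf H}=x^{d(d-1)/2},\qquad\zeta_{\mathsf F}=x^{d(d-1)/2}\,y^d\,q^{-(d-1)}.$$
Let $\zeta$ be the largest of them.

A *pair* consists of a plaquette and one of its edges. An active edge $e$ that lies in an active plaquette is *irregular* if either

(a) $e$ also lies in an inactive plaquette, or

(b) some active plaquette containing $e$ has an inactive edge that meets $e$.

**Lemma 13.** *Let $S$ and $A$ be finite. If $N_2$ pairs have both cells active and $N_*$ edges are irregular, then*
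$$\log_qI(S,A)\ge\frac{N_2}{2d}+\frac{N_*}{4d^2}.$$

*Proof.* Order and orient the $d$ axes uniformly at random, and order the edges lexicographically by their midpoints. Call an edge *leading* if it is the largest active edge of some active plaquette. Choosing one such plaquette for each leading edge gives a triangular submatrix of $\partial$ with diagonal entries $\pm1$. Hence $\log_qI$ is at least the expected number of leading edges.

Let $e$ be an active edge lying in $j$ active plaquettes. Associate with each axis transverse to $e$ the plaquette that extends from $e$ in the negative direction of that axis. If the axis precedes the axis of $e$, then $e$ is the largest edge of this plaquette. So $e$ is leading on the event $H$ that the first axis is transverse to $e$ and its plaquette is active. This event has probability $j/(2d)$, and these probabilities sum to $N_2/(2d)$.

For irregular $e$, we exhibit a choice of the first two oriented axes that is disjoint from $H$ and makes $e$ leading. Any such choice has probability at least $1/(4d^2)$.

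In case (a), since $d\ge3$, the edge $e$ lies in two perpendicular plaquettes of which exactly one is active. Let the first axis correspond to the inactive plaquette and the second to the active one.

In case (b), let $e'$ be the inactive edge. Take the axis of $e$ first and that of $e'$ second, oriented so that $e'$ is the largest edge of the plaquette and $e$ is the second largest. ∎

**Lemma 14.** *Suppose that $\max(x,y)>1$. Under $\rho$, the bad cubes are $\varepsilon$-sparse with $\varepsilon=C\min(\zeta,q)^{-c}$. Moreover, a given cube has type $\mathsf T$ with probability at most $\zeta_{\mathsf T}/\zeta$.*

*Proof.* Consider (1) on a torus of even side $L$. It is the marginal of a measure on $(f,\omega)$, in which $f$ is uniform on $Z^1(\omega)$ given $\omega$. The joint weight is a product of one factor for each cell. Given the variables in two opposite lattice hyperplanes, the two halves of the torus are independent and have mirror-image laws. The measure is therefore reflection positive.

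The chessboard estimate [FILS78; Bis09, Theorem 5.8] then states the following. If an event $E$ is determined by a cube and invariant under its reflections, then for every set $X$ of cubes,
$$\mathbb P(E\text{ occurs in each cube of }X)\le\mathbb P(E\text{ occurs in every cube})^{|X|/L^d}.\tag{7}$$

Deactivating $O(L^{d-1})$ cells cuts the torus open, so Lemma 13 holds on the torus with an error $O(L^{d-1})$. There are $mL^d$ pairs, where $m=2d(d-1)$. Split each factor $x$ or $y$ equally among the pairs containing its cell, and give a factor $q^{-1/(2d)}$ to each pair with both cells active. A pair with an active cell then receives $\zeta_{\mathsf C}^{1/m}$, $\zeta_{\mathsf H}^{1/m}$ or $\zeta_{\mathsf F}^{1/m}$. If $N_0$ pairs have no active cell, we obtain
$$x^{|S|}y^{|A|}/I(S,A)\le q^{CL^{d-1}}\,\zeta^{L^d}\,\zeta^{-N_0/m}\,q^{-N_*/(4d^2)}.\tag{8}$$
The configuration in which all cubes have type $\mathsf T$ has weight $\zeta_{\mathsf T}^{L^d}q^{O(L^{d-1})}$. For $\mathsf F$, the lower bound uses that the kernel of $\delta$ contains the $q^{L^d-1}$ coboundaries. In particular, the partition function is at least $\zeta^{L^d}q^{-CL^{d-1}}$.

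Every bad cube contains an irregular edge or a pair with no active cell. Indeed, suppose that a cube contains neither. If one of its pairs has both cells active, then regularity propagates this to all its pairs, and the type is $\mathsf F$. Otherwise, activity alternates along the connected bipartite graph of its cells, and the type is $\mathsf C$ or $\mathsf H$.

Thus $N_0+N_*\ge2^{-d}L^d$ when all cubes are bad. There are at most $C^{L^d}$ configurations, so (7) and (8) give both claims in the limit $L\to\infty$.

When $\theta_r\to0$, the torus measures converge to $\rho$. By Lemma 5, every parameter is a limit from below of such parameters on its diagonal. Left-continuity completes the proof. ∎

Fix $K=K(d)$ so large that Corollary 12 applies when $\min(x,y)<1/K$, and that $\varepsilon$ is at most $\varepsilon_0$ and as small as needed below when $\min(\zeta,q)\ge K$. From now on, $q$ is large in terms of $d$ and $K$.

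Suppose that $\max(x,y)>K$, and let $\mathcal B$ be the set of bad cubes. Adjacent cubes share an edge and a plaquette, so all cubes of the sea have the same type. By ergodicity, this type $\mathsf T$ is deterministic. By (5) and Lemma 14,
$$\tfrac12<1-C\varepsilon\le\rho(\text{a given cube has type }\mathsf T)\le\zeta_{\mathsf T}/\zeta.\tag{9}$$

**Proof of Theorem 4.** If $y\le q^{1/8}$, then $\varphi\le16q^{-1/2}$ by Lemma 6. If $y>q^{1/8}$, then $\varepsilon\le Cq^{-c}$. In that case (9) gives $\varphi\ge1-Cq^{-c}$ when $\mathsf T=\mathsf F$, and $\varphi\le Cq^{-c}$ otherwise. After decreasing $c$, this proves the first claim. It also shows that $\mathcal F=\{y>q^{1/8},\ \mathsf T=\mathsf F\}$.

Next, observe that
$$\frac{\zeta_{\mathsf F}}{\zeta_{\mathsf C}}=\Big(\frac{e^{\beta_2}-1}{q^{2/d}}\Big)^{d(d-1)/2},\qquad\frac{\zeta_{\mathsf F}}{\zeta_{\mathsf H}}=\Big(\frac{q^{1/d}}{e^{\beta_1}-1}\Big)^{d}.$$
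By (9), both ratios are at least $1-Cq^{-c}$ on $\mathcal F$. Conversely, if both exceed $(1-Cq^{-c})^{-1}$, then $y>q^{1/8}$, and (9) rules out $\mathsf T=\mathsf C$ and $\mathsf T=\mathsf H$. Solving for $\beta_2$ and $\beta_1$ and decreasing $c$ gives the two inclusions. ∎

## 5. Intermediate Couplings

The preceding estimates leave out the window $\mathcal W=\{1/K\le x,y\le K\}$. In this section we assume only that $y<2K$. The bound in Lemma 6 is then at most $\varepsilon_1=(1+2K)^4/q$, which is as small as we like. Put $b=\max_v|B_3(v)|$.

We call the parameters *mixing* if
$$b\,(\theta_r+e^{-r})\max_v|B_{2r}(v)|<\tfrac14\quad\text{for some }r\ge4.\tag{10}$$
This is an open condition, and is a finite-size criterion in the spirit of [MO94]. We show that it implies screening and that it holds almost everywhere.

### 5.1. Mixing Implies Screening

For a monotone exploration, write
$$\lambda(v)=\mathbb P(v\in D),\qquad\alpha(v)=\mathbb P(\omega_v^+\ne\omega^-_v)+\mathbb P(v\text{ is a seed}).$$
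The seeds may be random, provided that they are chosen first and independently of $\omega^-$. In every application, $\nu^-$ is $\rho_\Lambda^-$ or a marginal of $\rho$, so it inherits the bound of Lemma 6.

**Lemma 15.** *If $B_3(v)\subset\Lambda$, then*
$$\lambda(v)\le b\max_{B_3(v)}\alpha+\tfrac12\max_{B_3(v)}\lambda.$$
*Consequently, $\lambda(v)\le2b\max_{B_{3j}(v)}\alpha+2^{-j}$ whenever $B_{3j}(v)\subset\Lambda$.*

*Proof.* Suppose that $v\in D$, and trace the exploration back two steps. Either $B_2(v)$ contains a seed, or it contains two neighboring cells, each active in at least one configuration. In the second case, either the configurations disagree in $B_2(v)$, or $\omega^-$ has a tight plaquette there.

When the exploration is first about to reveal a cell of $B_3(v)$, that whole ball is unrevealed. By Lemma 6, the conditional probability of such a tight plaquette is then at most $b\varepsilon_1$. Hence $\lambda(v)\le b\max\alpha+b^2\varepsilon_1\max\lambda$, with both maxima over $B_3(v)$. This proves the first claim, and iteration gives the second. ∎

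**Proposition 16.** *Mixing parameters are screening.*

*Proof.* Run the monotone exploration of Lemma 10. The proof of that lemma shows that the two conditional laws off $D$ agree, so $\omega^+=\omega^-$ off $D$.

Take $r$ as in (10), and let $B_{2r}(v)\subset\Lambda_N\setminus\operatorname{supp}\gamma$. Let $H$ be the event that an active path in $B_{2r}(v)\setminus B_r(v)$ joins a cell at distance $r+1$ from $v$ to one at distance $2r$. The first $r-1$ cells of such a path lie in $B_{2r-1}(v)$, and they include at least $r/(4b)$ tight plaquettes, no two of which share an edge. By Lemma 6, given any configuration outside $B_{2r}(v)$, the $\nu^+$-probability of $H$ is at most
$$b^{2r+1}\varepsilon_1^{r/(4b)}\le e^{-r}.$$

The event $V_\gamma$ depends only on the active components that meet $\operatorname{supp}\gamma$. Off $H$, it is therefore determined by the cells outside $B_r(v)$. So, given any configuration outside $B_{2r}(v)$, the cell $v$ is open with $\nu^+$-probability at most $\rho^+_{B_r(v)}(\omega_v)+e^{-r}$. The corresponding $\nu^-$-probability is at least $\rho^-_{B_r(v)}(\omega_v)$.

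Stopping the exploration just before it first enters $B_{2r}(v)$ now gives
$$\alpha(v)\le(\theta_r+e^{-r})\sum_{u\in B_{2r}(v)}\lambda(u).$$
By Lemma 15 and (10), $\lambda(v)\le\frac34\max_{B_{2r+3}(v)}\lambda$ whenever this ball lies in $\Lambda_N\setminus\operatorname{supp}\gamma$. Thus $\lambda(v)$ decays exponentially in the distance from $v$ to $\operatorname{supp}\gamma\cup\Lambda_N^c$, uniformly in $\gamma$ and $N$.

Every cell of $D$ is joined to a seed within $D$, so $D$ leaves $\Lambda_{N/2}$ with probability exponentially small in $N$. It follows that $\mathbb E|D|\le K_2|\gamma|$ for all large $N$, with $K_2$ independent of $\gamma$. By Markov's inequality, Lemma 10 applies with $m=2K_2/\eta$ at all but $\eta|\gamma|$ heights. This count passes to the limit, since a height at which (4) fails for $w$ also fails for $w_N$ when $N$ is large. ∎

### 5.2. An OSSS Inequality

We need a variant of [DRT19, Theorem 1.1] in which a set of coordinates is handled at once by monotonicity. The proof follows theirs.

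Let $\nu$ be a measure on $\{0,1\}^E$, with $E$ finite, that satisfies the lattice condition. Sample $X\sim\nu$ sequentially from independent uniform variables $U_1,U_2,\dots$, opening the $j$th coordinate $e_j$ when $U_j$ is at most its conditional probability. The choice of $e_j$ may depend on $U_1,\dots,U_{j-1}$ and on independent initial randomness. Let $(\mathcal G_j)$ be the resulting filtration and $T$ a stopping time.

**Lemma 17.** *Let $f$ be increasing and $Z\subset E$. Let $\nu^Z$ be $\nu$ conditioned on all of $Z$ being open, or on all of $Z$ being closed. Then*
$$\mathbb E\big|\mathbb E[f(X)\mid\mathcal G_T]-\nu(f)\big|\le2|\nu^Z(f)-\nu(f)|+2\sum_{e\notin Z}\mathbb P(e\in\{e_1,\dots,e_T\})\operatorname{Cov}_\nu(f,\omega_e).$$

*Proof.* Let $(U_i')$ be an independent copy of $(U_i)$. Define $Y^j$ by sampling in the same order $e_1,e_2,\dots$, using $U_i'$ when $i\le j$ or $e_i\in Z$, and $U_i$ otherwise. Given $\mathcal G_j$, the configuration $Y^j$ has law $\nu$. The left side is therefore at most
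$$\mathbb E|f(X)-f(Y^0)|+\sum_{j\ge1}\mathbb E\big[\,|f(Y^{j})-f(Y^{j-1})|\,;\ j\le T\big].$$

Sample $Y^*\sim\nu^Z$ in the same order, using $(U_i)$. By induction on the step, $X$ and $Y^0$ both lie below $Y^*$ if $Z$ is conditioned open, and above it if $Z$ is conditioned closed. So the first term is at most $2|\nu^Z(f)-\nu(f)|$.

If $e_j\in Z$, then $Y^j=Y^{j-1}$. Otherwise, condition on $\mathcal G_{j-1}$ and $U_1',\dots,U_{j-1}'$. The two configurations have common values $\xi$ on $e_1,\dots,e_{j-1}$. At $e=e_j$ they are independently open with probability $p=\nu(\omega_e\mid\xi)$, and they are then completed monotonically. The conditional expectation of $|f(Y^j)-f(Y^{j-1})|$ is thus
$$2p(1-p)\big(\nu(f\mid\xi,\omega_e=1)-\nu(f\mid\xi,\omega_e=0)\big)=2\operatorname{Cov}_\nu(f,\omega_e\mid\xi).$$
Given $\mathcal G_{j-1}$, the law of $\xi$ is a marginal of $\nu$. Both $\nu(f\mid\xi)$ and $\nu(\omega_e\mid\xi)$ increase with $\xi$. By FKG, the average over $\xi$ is at most $2\operatorname{Cov}_\nu(f,\omega_e)$. ∎

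We apply the lemma with $f=\omega_o$, where $o$ is a fixed edge or a fixed plaquette. Stop a monotone exploration at the time $T$ when it ends or is about to reveal a cell of $B_r(o)$, and let $H$ be the latter event. Write $m^\pm=\mathbb E\,\omega_o^\pm$ and $m_T^\pm=\mathbb E[\omega^\pm_o\mid\mathcal G_T]$. Splitting $m^+-m^-=\mathbb E[m_T^+-m_T^-]$ according to $H$ gives
$$(1-\mathbb P(H))(m^+-m^-)\le\mathbb E[m_T^+-m_T^-\,;H^c]+\sum_\pm\mathbb E|m^\pm_T-m^\pm|.\tag{11}$$

### 5.3. Almost Every Parameter Is Mixing

Fix a diagonal, restricted to the interval where $y<2K$, and write $\rho_t$ for $\rho$ along it. Put
$$m_o(t)=\rho_t(\omega_o),\qquad\chi_o(t)=\sum_v\operatorname{Cov}_t(\omega_o,\omega_v),\qquad G_r(t)=\sum_o\sum_{v\notin B_r(o)}\operatorname{Cov}_t(\omega_o,\omega_v).$$
In finite volume, the sum of the covariances is the derivative of the probability that $o$ is open. Fatou's lemma gives $\int\chi_o\,dt\le1$. Hence $G_r\downarrow0$ almost everywhere and in $L^1$.

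**Lemma 18.** *For almost every $t$, we have $m_o'(t)\le\chi_o(t)$.*

*Proof.* Fix $r$ and $s>0$ with $G_r(t)$ and $G_r(t+s)$ finite. Let $\Delta=\max_o(m_o(t+s)-m_o(t))$ and $\Lambda=B_L(o)$. We represent the increase in $t$ by a ghost field, as in [AB87].

Sample $\omega$ from the marginal of $\rho_{t+s}$ on $\Lambda$, and mark each open cell of $\Lambda\setminus B_r(o)$ independently with probability $1-e^{-s}$. The joint law of $\omega$ and the marks $g$ satisfies the lattice condition, and
$$\operatorname{Cov}(\omega_o,g_v)=(1-e^{-s})\operatorname{Cov}_{t+s}(\omega_o,\omega_v).$$

Sample the marks first, one at a time. Let $\nu^+$ be the law of $\omega$ given $g$, and let $\nu^-$ be the marginal of $\rho_t$. Conditioning on $g$ opens the marked cells and removes the tilt $e^{s\omega_v}$ from the other cells of $\Lambda\setminus B_r(o)$, so $d\nu^+/d\nu^-$ is increasing. Run the monotone exploration whose seeds are the marked cells and the cells at distance $L$ from $o$. By Lemma 15, for every $v$,
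$$\limsup_{L\to\infty}\lambda(v)\le2b(s+\Delta).$$

We now bound the terms of (11) as $L\to\infty$. First, $\mathbb P(H)\le C_r(s+\Delta)+o(1)$, where $C_r$ depends on $r$ and $d$.

Second, apply Lemma 17 with $Z=\varnothing$, both to $\nu^-$ and to the joint law of $(g,\omega)$. By dominated convergence,
$$\sum_\pm\mathbb E|m_T^\pm-m^\pm|\le C(s+\Delta)\big(G_r(t)+G_r(t+s)\big)+o(1).$$

Third, on $H^c$ the Markov property shows that the two conditional laws on the unrevealed cells differ only by the tilt $e^{sM_r}$, where $M_r=\sum_{v\in B_r(o)}\omega_v$. On that event,
$$m_T^+-m_T^-\le s\operatorname{Cov}\big(\omega_o^-,M_r(\omega^-)\mid\mathcal G_T\big)+C_rs^2.$$
This conditional covariance is nonnegative. Each step of the exploration moves the conditional expectations of $\omega_o^-$ and $M_r(\omega^-)$ in the same direction, so its mean is at most $\operatorname{Cov}_t(\omega_o,M_r)\le\chi_o(t)$.

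Altogether,
$$m_o(t+s)-m_o(t)\le s\chi_o(t)+C_r(s+\Delta)^2+C(s+\Delta)\big(G_r(t)+G_r(t+s)\big).$$
Almost every $t$ is a point of differentiability of both functions $m_o$, is a Lebesgue point of every $G_r$, and satisfies $G_r(t)\to0$. At such a point, divide by $s$ and let $s\downarrow0$ along a sequence with $G_r(t+s)\to G_r(t)$. Then let $r\to\infty$. ∎

**Proposition 19.** *On every diagonal, almost every parameter with $y<2K$ is mixing.*

*Proof.* Suppose not. By Lemma 5, there is a compact set $E$ of non-mixing values of $t$, of positive measure, on which $\theta_r\to0$. We may choose $E$ to be null for the singular parts of the measures $dm_o$. By Dini's theorem, $\theta_r\to0$ uniformly on $E$.

Define
$$G_{r,L}(t)=\sum_{o,\pm}\ \sum_{v\in B_L(o)\setminus B_r(o)}\operatorname{Cov}_{\rho^\pm_{B_L(o)}}(\omega_o,\omega_v).$$
The increasing functions $\rho^\pm_{B_L(o)}(\omega_o)$ converge almost everywhere to $m_o$, so their derivatives converge vaguely to $dm_o$. Since $E$ is compact, Lemma 18 gives
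$$\limsup_L\int_E\frac d{dt}\rho^\pm_{B_L(o)}(\omega_o)\,dt\le dm_o(E)\le\int_E\chi_o\,dt.$$
The covariances with $v\in B_r(o)$ converge boundedly on $E$. Subtracting them yields
$$\limsup_L\int_EG_{r,L}\,dt\le2\int_EG_r\,dt,\tag{12}$$
and the right side tends to zero as $r\to\infty$.

We next derive a recursion at a fixed $t\in E$. Put $a_k=\theta_k+2^{-k/3}$, and let $\theta_L^o$ be the difference defining $\theta_L$ at the cell $o$. For $k\ge r$ and $L\ge4k$, run the monotone exploration for $\nu^\pm=\rho^\pm_{B_L(o)}$, with seeds at distance $L$ from $o$.

On $B_{L-k}(o)$ we have $\alpha\le\theta_k$, so Lemma 15 gives $\lambda\le2ba_k$ on $B_{L-2k}(o)$. In particular, $\mathbb P(H)\le1/2$ for large $k$, uniformly on $E$. On $H^c$, the Markov property gives $m_T^+=m_T^-$.

Apply Lemma 17 with $Z=B_L(o)\setminus B_{L-2k}(o)$, conditioned open for $\nu^+$ and closed for $\nu^-$. Then (11) becomes
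$$\tfrac12\theta_L^o\le2(\theta^o_{L-2k}-\theta^o_L)+4ba_kG_{r,L},$$
and therefore
$$\theta_L^o\le\tfrac45\theta^o_{L-2k}+2ba_kG_{r,L}.$$
Iterating over $L=4k,6k,\dots,2Jk$, where $J\ge2$, gives
$$\frac{a_{2Jk}}{a_k}\le\Big(\frac45\Big)^{J-1}+2b\sum_{j=2}^JG_{r,2jk}+2^{-k}.$$

Choose first $J$ and then, using (12), $r$, so that the average over $E$ of the right side is at most $(2J)^{-d-1}$ for all $k\ge k_0$. By Jensen's inequality, the average over $E$ of $\log(k^{d+1}a_k)$ is nonincreasing along $k=(2J)^ik_0$. Hence $\min_E\theta_k=O(k^{-d-1})$ along this sequence. Since $|B_{2k}(v)|\le Ck^d$, condition (10) holds at some point of $E$, a contradiction. ∎

## 6. Phase Diagram of the Marcu–Fredenhagen Ratio

In the free phase we compare the decay of connections in $P_1$ with the perimeter law, as in [EFS26]. Here both bounds come from (5), so they hold throughout $\mathcal F$.

**Proposition 20.** *On $\mathcal F$, we have $R_n\le q^{-cn}$.*

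*Proof.* By the proof of Theorem 4, the sea has type $\mathsf F$ and $\varepsilon\le Cq^{-c}$. Every cube containing an open edge or a closed plaquette therefore lies in an island.

If $\tau$ witnesses $V_{\gamma_n'}$, then $\gamma_n'-\partial\tau$ is supported on open edges and has the same boundary as $\gamma_n'$. The endpoints of $\gamma_n'$ are thus joined by a path of open edges. By (5),
$$w(\gamma_n')=w(\gamma_n'')\le(C\varepsilon)^n.$$

It remains to bound $w(\gamma_n)$ from below. Let $Q$ be the flat square bounded by $\gamma_n$. For a plaquette $\sigma$ of $Q$, let $Q_\sigma$ be the largest square in $Q$ concentric with $\sigma$, and write its side as $2j-1$. Each value of $j\ge1$ occurs for at most $4n$ plaquettes. Put $\Pi_\sigma=Q_\sigma\times[-j,j]^{d-2}$.

Group the closed plaquettes into clusters by joining those that lie in a common cube. Let $E_\sigma$ be the event that $\sigma$ is open, or that its cluster avoids the boundary of $\Pi_\sigma$. This event is increasing and local, and by (5) it fails with probability at most $(C\varepsilon)^j$. By FKG,
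$$\rho\Big(\bigcap_\sigma E_\sigma\Big)\ge\prod_{j\ge1}\big(1-(C\varepsilon)^j\big)^{4n}\ge2^{-n}.$$

We claim that $\bigcap_\sigma E_\sigma\subset V_{\gamma_n}$. Work in a box containing every $\Pi_\sigma$. By duality for finite abelian groups, it suffices to show that $f(\gamma_n)=0$ for each $f\in Z^1(P_2,P_1)$.

The cochain $\delta f$ is the sum of its restrictions to the clusters, and each restriction $\phi$ is a cocycle. If the cluster contains no plaquette of $Q$, then $\phi(Q)=0$. If it contains a plaquette $\sigma$ of $Q$, then it lies in the interior of $\Pi_\sigma$. All faces of the three-dimensional box $Q_\sigma\times[0,j]$ other than $Q_\sigma$ lie in the boundary of $\Pi_\sigma$, so
$$\phi(Q)=\phi(Q_\sigma)=\pm\phi\big(\partial(Q_\sigma\times[0,j])\big)=0.$$
Hence $f(\gamma_n)=\delta f(Q)=0$, which proves the claim.

We conclude that $R_n\le2^n(C\varepsilon)^{2n}\le q^{-cn}$. ∎

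**Proof of Theorem 3.** Part (1) is Proposition 20.

Let $\mathcal N$ be the set of non-mixing parameters in $\mathcal W$. It is compact because (10) is an open condition. It is null by Proposition 19 and Fubini's theorem in the coordinates $(\log x,\log y)$. The bounds on its location follow from $1/K\le x,y\le K$.

Now take parameters outside $\mathcal F\cup\mathcal N$. There are three cases.

- If $\min(x,y)<1/K$, they are screening by Corollary 12.
- If $\max(x,y)>K$, then (9) shows that the sea has type $\mathsf C$ or $\mathsf H$. They are screening by Proposition 11.
- Otherwise they lie in $\mathcal W\setminus\mathcal N$, and they are screening by Proposition 16.

In each case, Lemma 9 gives $\inf_nR_n>0$. ∎
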